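# A note on the inner-product method for mean values of automorphic *L*-functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Y. Motohashi showed that the non-diagonal part of the mean square of an automorphic $L$-function for the modular group can be expressed by inner products with Poincaré series, whatever the series of the representation. His proof rests on an automorphic vector whose Fourier expansion imitates that of a holomorphic cusp form, and he obtained it by inverting the Kirillov map. Here that vector is written down as one absolutely convergent integral of translates of the given form, and is checked by Fourier inversion. The Kirillov map, the expansion into weights and the uniform bounds for Whittaker functions are not needed. The parameter $\alpha$, formerly taken large in terms of the cusp form, may be anywhere in $\operatorname{Re}\alpha>0$. The Eisenstein case is proved as well.

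2020 Mathematics Subject Classification: 11F70, 11F66.

**1. Setting.** This section lists the classical facts to be used; see [7] for those on Maass forms and Eisenstein series. The theorem is stated in the second section and proved in the third.

With $G=\mathrm{PSL}(2,\mathbb R)$ and $\varGamma=\mathrm{PSL}(2,\mathbb Z)$, we use the notation of [15]:
$$
\mathrm n[x]=\begin{bmatrix}1&x\\&1\end{bmatrix},\quad
\mathrm a[y]=\begin{bmatrix}\sqrt y&\\&1/\sqrt y\end{bmatrix},\quad
\mathrm k[\theta]=\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix}.
$$
For $\mathrm g=\mathrm n[x]\mathrm a[y]\mathrm k[\theta]$, with $\theta$ taken modulo $\pi$, we put $y(\mathrm g)=y$ and $d\mathrm g=dx\,dy\,d\theta/(\pi y^2)$. The subgroup of all $\mathrm n[x]\mathrm a[y]$ is $NA$, and $\varGamma_\infty=\{\mathrm n[j]:j\in\mathbb Z\}$. Automorphic means left $\varGamma$-invariant, and $e(z)=\exp(2\pi iz)$. The Eisenstein series
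$$
E(\mathrm g,s)=\sum_{\gamma\in\varGamma_\infty\backslash\varGamma}y(\gamma\mathrm g)^s\qquad(s>1)
$$
does not depend on $\theta$, and its mean over $0\le x\le1$ is $y^s+O_s(y^{1-s})$.

We fix a smooth automorphic function $\psi$ with the expansion
$$
\psi(\mathrm n[x]\mathrm a[y])=\psi_0(y)+\sum_{n\ne0}\frac{\varrho(n)}{\sqrt{|n|}}\,W(ny)\,e(nx),\tag{1}
$$
of one of the following three kinds.

**(P)** $\psi$ is the form of weight zero in an irreducible cuspidal subspace $V\subset L^2(\varGamma\backslash G)$ of the unitary principal series, with parameter $\nu\in i\mathbb R$. Then $\psi_0=0$ and $W(\eta)=\omega\sqrt{|\eta|}\,K_\nu(2\pi|\eta|)$.

**(D)** $\psi$ is the form of lowest weight $2\ell$ in an irreducible cuspidal subspace $V$ of the holomorphic discrete series. Then $\psi_0=0$, and $W(\eta)=\omega\,\eta^\ell e^{-2\pi\eta}$ for $\eta>0$, while $W(\eta)=0$ for $\eta<0$. The antiholomorphic series is the complex conjugate of this one.

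**(E)** $\psi$ is the value at $s=\frac12+\nu$, $\nu\in i\mathbb R$, of the continuation of $\pi^{-s}\Gamma(s)\zeta(2s)E(\mathrm g,s)$. Then $W$ is as in (P), $\varrho(n)=\sum_{dd'=|n|}(d/d')^\nu$, and $\psi\ll\sqrt y\log 2y$ on the standard fundamental domain.

The constant $\omega\ne0$ is a normalization whose value plays no part. In (P) and (D), the function $\psi$ is bounded, and $V$ is closed and stable under right translations. In all cases
$$
\sum_{n\ne0}|\varrho(n)|^2|n|^{-\sigma}<\infty\qquad(\sigma>1),\tag{2}
$$
by the Rankin–Selberg bound or by the divisor bound.

We need one number attached to $W$:
$$
C=\int_0^\infty W(r)e^{-2\pi r}\,dr\ne0.\tag{3}
$$
The integral converges absolutely. In (D) it equals $\omega\,\ell!\,(4\pi)^{-\ell-1}$. In (P) and (E) it equals $\omega\,\Gamma(\frac32+\nu)\Gamma(\frac32-\nu)/(8\pi)$, by the formula [6, 6.621(3)]
$$
\int_0^\infty r^{\mu-1}e^{-r}K_\nu(r)\,dr=\frac{\sqrt\pi\,\Gamma(\mu+\nu)\Gamma(\mu-\nu)}{2^\mu\,\Gamma(\mu+\frac12)}\qquad(\mu>|\operatorname{Re}\nu|).\tag{4}
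$$
Implied constants may depend on $\psi$ and on the fixed parameters.

**2. The question.** Put $L(s)=\sum_{n\ge1}\varrho(n)n^{-s}$. Let $g$ be an even entire function, real on $\mathbb R$, which decays faster than any power in each horizontal strip, and let $\hat g(x)=\int_{\mathbb R}g(t)e^{ixt}dt$. The mean square of $L(\frac12+it)$ against $g$ is studied through
$$
\int_{-\infty}^\infty L(u+it)\overline{L(\bar v+it)}\,g(t)\,dt .
$$
Case (E) with $\nu=0$ corresponds to the fourth moment of $\zeta$. When the two series are multiplied out, the terms on one side of the diagonal give
$$
S(u,v)=\sum_{m=1}^\infty S_m(u,v),\qquad
S_m(u,v)=\sum_{n=1}^\infty\frac{\varrho(n)\overline{\varrho(n+m)}}{n^u(n+m)^v}\,\hat g\Big(\log\Big(1+\frac mn\Big)\Big).
$$
The question is how to express $S(u,v)$ by automorphic inner products.

In case (D) this was done by A. Good [5] and by Motohashi [14]. There the exponential shape of $W$ turns the inner product of $|\psi|^2$ with a Poincaré series into an exact Dirichlet series. In case (P) the same inner product yields only an approximation to such a series, which was exploited by M. Jutila [10]; see also the recent work of D. Goldfeld, G. Hinkle and J. Hoffstein [4].

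Motohashi [15] removed this difference by replacing $\psi$ with another vector of $V$. To find it he used the unitarity and surjectivity of the Kirillov map, computed the component of the vector in every weight, and summed the components with the help of bounds for Whittaker functions uniform in the weight. V. Blomer and G. Harcos [2], and then Motohashi [16], went on to full spectral decompositions. They control the vector by Sobolev norms and by partial integration, respectively, but both still rely on the Kirillov map and on those uniform bounds.

To state the result of [15], let $m\ge1$ and $\operatorname{Re}\xi>1$, and put
$$
h(\mathrm g)=y^\xi e(m(x+iy))\tau(\theta),\qquad
\mathcal Ph(\mathrm g)=\sum_{\gamma\in\varGamma_\infty\backslash\varGamma}h(\gamma\mathrm g).
$$
Here $\tau$ is a smooth function on $\mathbb R/\pi\mathbb Z$ with $\int\tau\,d\theta=1$. The symbol $\lim_\tau$ means that the support of $\tau$ shrinks to $0$ while $\int|\tau|\,d\theta$ stays bounded. For real $\alpha>0$ put
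$$
D_m(\xi)=\sum_{n=1}^\infty\frac{\varrho(n)\overline{\varrho(n+m)}}{(n+m)^\xi(1+m/n)^{\alpha-\frac12}},
$$
$$
\Lambda(\xi)=\Gamma(u+v-\xi)\int_{\operatorname{Im}t=-c}\frac{\Gamma(\frac32-u-\alpha+it)}{\Gamma(v+\frac32-\alpha-\xi+it)}\,g(t)\,dt,
$$
where $c>\operatorname{Re}u+\alpha-\frac32$.

**Theorem.** *Let $\operatorname{Re}\alpha>0$ in cases* (P) *and* (D)*, and $\operatorname{Re}\alpha>\frac12$ in case* (E)*.*

(i) *There is a unique continuous automorphic function $\Phi$ such that*
$$
\Phi(\mathrm n[x]\mathrm a[y])=y^\alpha\sum_{n=1}^\infty\varrho(n)\,n^{\alpha-\frac12}\,e(n(x+iy)).\tag{5}
$$
*In cases* (P) *and* (D) *it is bounded and belongs to $V$.*

(ii) *If $\alpha$ is real and $\operatorname{Re}\xi>1$, then*
$$
D_m(\xi)=\frac{\pi(4\pi)^{\xi+2\alpha-1}}{\Gamma(\xi+2\alpha-1)}\,\lim_\tau\,\langle\mathcal Ph,|\Phi|^2\rangle,\tag{6}
$$
*where the inner product is an absolutely convergent integral over $\varGamma\backslash G$.*

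(iii) *If $\alpha$ is real and $1<\sigma<\operatorname{Re}(u+v)$, then*
$$
S_m(u,v)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=\sigma}m^{\xi-u-v}D_m(\xi)\Lambda(\xi)\,d\xi.\tag{7}
$$
*When $\sigma<\operatorname{Re}(u+v)-1$, this may be summed over $m$ with absolute convergence. Thus* (6) *and* (7) *express $S(u,v)$ by the inner products $\langle\mathcal Ph,|\Phi|^2\rangle$ throughout $\operatorname{Re}(u+v)>2$.*

In [15] it is assumed that $\operatorname{Re}\alpha$ exceeds a bound depending on $V$, and case (E) is left to analogy. The substance of the theorem is (i), and its proof is what is new here. The passage from (i) to (ii) and (iii) is Motohashi's [14], [15]; we include it with the details of convergence.

**3. An average.** We shall take for $\Phi$ an average of right translates of $\psi$ over $NA$. Automorphy and membership in $V$ are then automatic. Integration over $N$ multiplies each Fourier coefficient by a factor of our choice, and integration over $A$ reduces $W$ to the constant $C$.

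The ingredients are old. Producing prescribed Whittaker functions by the action of the triangular group is a standard device in the theory of the Kirillov model. See Jacquet–Langlands [9, §2] for the non-archimedean case, and [8], [11] for archimedean existence theorems with compact support. Test vectors made by convolution also occur in the work of Bernstein and Reznikov [1]. The removal of $W$ by an integral over dilations is the mechanism of Calderón's reproducing formula [3]. Our kernel is a weighted Bergman kernel, familiar from holomorphic projection [17]. For $\alpha=\frac12+\nu$, the sum in (5) is the periodic function of Lewis and Zagier [12]. We have not found the following formula for Motohashi's vector in the literature.

**Lemma 1.** *In cases* (P) *and* (D)*, with $\operatorname{Re}\alpha>0$, assertion* (i) *holds with*
$$
\Phi(\mathrm g)=\int_0^\infty\!\!\int_{-\infty}^\infty\kappa(t,r)\,\psi(\mathrm g\,\mathrm n[t]\mathrm a[r])\,dt\,dr,\qquad
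\kappa(t,r)=\frac{\Gamma(\alpha+2)}{C\,\big(2\pi(1+r+it)\big)^{\alpha+2}},\tag{8}
$$
*where the power has its principal value.*

*Proof.* We have $\int|\kappa(t,r)|\,dt\ll(1+r)^{-\operatorname{Re}\alpha-1}$, so $\kappa$ is integrable in $(t,r)$. As $\psi$ is bounded, continuous and automorphic, so is $\Phi$. A vector orthogonal to $V$ is orthogonal to every right translate of $\psi$, and hence to $\Phi$ by Fubini's theorem. Thus $\Phi\in V$.

Euler's integral gives
$$
C\kappa(t,r)=\int_0^\infty\eta^{\alpha+1}e^{-2\pi(1+r)\eta}\,e(-\eta t)\,d\eta,
$$
and so, by Fourier inversion,
$$
\int_{-\infty}^\infty\kappa(t,r)\,e(\eta t)\,dt=
\begin{cases}C^{-1}\eta^{\alpha+1}e^{-2\pi(1+r)\eta}&(\eta>0),\\[2pt] 0&(\eta\le0).\end{cases}\tag{9}
$$
Now $\mathrm n[x]\mathrm a[y]\,\mathrm n[t]\mathrm a[r]=\mathrm n[x+yt]\mathrm a[yr]$. We insert (1) into (8); for fixed $r$ the series converges uniformly in $t$. By (9) with $\eta=ny$, the $t$-integral removes all terms with $n\le0$, and leaves
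$$
\Phi(\mathrm n[x]\mathrm a[y])=\int_0^\infty\sum_{n=1}^\infty\frac{\varrho(n)}{\sqrt n}\,(ny)^\alpha\,e(n(x+iy))\cdot\frac{ny}{C}\,W(nyr)\,e^{-2\pi nyr}\,dr .
$$
The last factor has $r$-integral $1$ by (3), and the integral of its modulus is finite and independent of $n$. In view of (2) we may therefore integrate term by term, and (5) follows.

Finally, $\varGamma NA$ is dense in $G$, because $\varGamma\infty=\mathbb P^1(\mathbb Q)$ is dense in $G/NA=\mathbb P^1(\mathbb R)$. This gives the uniqueness. $\square$

The same formula serves for the Eisenstein series. Only its convergence needs attention.

**Lemma 2.** *In case* (E)*, with $\operatorname{Re}\alpha>\frac12$, assertion* (i) *holds with $\Phi$ given by* (8)*. Moreover, $|\Phi(\mathrm g)|^2\ll E(\mathrm g,s)$ whenever $1<s<2\min(1,\operatorname{Re}\alpha)$.*

*Proof.* On the fundamental domain $|\psi|^2\ll y^s\le E(\cdot,s)$, so $|\psi|^2\ll E(\cdot,s)$ everywhere. Let $d$ be the hyperbolic distance from $i$ to $t+ir$, and put
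$$
\lambda=2\cosh d=\frac{1+t^2+r^2}{r}\le\frac{|1+r+it|^2}{r}.
$$
The logarithms of the imaginary parts of two points differ by at most their distance. Hence $y(\mathrm g\,\mathrm n[t]\mathrm a[r])\le\lambda\,y(\mathrm g)$ for all $\mathrm g$. Applying this to each term of $E$, we get
$$
\psi(\mathrm g\,\mathrm n[t]\mathrm a[r])\ll\lambda^{s/2}E(\mathrm g,s)^{1/2}.
$$
Also, for $s$ in the stated range,
$$
\iint|\kappa|\,\lambda^{s/2}\,dt\,dr\ll\int_0^\infty r^{-s/2}(1+r)^{s-\operatorname{Re}\alpha-1}\,dr<\infty .
$$
Thus (8) converges absolutely and defines a continuous automorphic function with the asserted bound. The proofs of (5) and of uniqueness are unchanged, since (9) with $\eta=0$ removes $\psi_0$. $\square$

*Proof of* (ii). Let $\sigma=\operatorname{Re}\xi>1$. Since $\alpha-\frac12+\frac12\sigma>0$, the $n$-th term of $D_m(\xi)$ is at most $|\varrho(n)\varrho(n+m)|\,(n(n+m))^{-\sigma/2}$ in modulus. By Cauchy's inequality and (2),
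$$
\sum_{n=1}^\infty\frac{|\varrho(n)\varrho(n+m)|}{(n+m)^\sigma(1+m/n)^{\alpha-\frac12}}\le\sum_{n=1}^\infty\frac{|\varrho(n)|^2}{n^\sigma}<\infty,\tag{10}
$$
uniformly in $m$.

Put
$$
J(\theta)=\int_0^\infty\!\!\int_0^1y^{\xi-2}\,e(m(x+iy))\,|\Phi(\mathrm n[x]\mathrm a[y]\mathrm k[\theta])|^2\,dx\,dy .
$$
The integrand has an integrable majorant independent of $\theta$. In (P) and (D) it is a multiple of $y^{\sigma-2}e^{-2\pi y}$. In (E) we multiply this by $E(\mathrm n[x]\mathrm a[y],s)$, with $s$ as in Lemma 2 and $s<\sigma$. Hence $J$ is continuous, the inner product converges absolutely, and unfolding gives
$$
\langle\mathcal Ph,|\Phi|^2\rangle=\frac1\pi\int_{\mathbb R/\pi\mathbb Z}\tau(\theta)J(\theta)\,d\theta,\qquad
\lim_\tau\,\langle\mathcal Ph,|\Phi|^2\rangle=\frac{J(0)}\pi .
$$
By (5),
$$
\begin{aligned}
J(0)&=\int_0^\infty y^{\xi+2\alpha-2}\sum_{n=1}^\infty\varrho(n)\overline{\varrho(n+m)}\,(n(n+m))^{\alpha-\frac12}e^{-4\pi(n+m)y}\,dy\\
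&=\frac{\Gamma(\xi+2\alpha-1)}{(4\pi)^{\xi+2\alpha-1}}\,D_m(\xi),
\end{aligned}
$$
where (10) justifies the termwise integration. This is (6). $\square$

*Proof of* (iii). For $0\le w<1$ put
$$
f(w)=(1-w)^{\frac12-u-\alpha}\,\hat g(\log(1-w))=\int_{\operatorname{Im}t=-c}(1-w)^{\frac12-u-\alpha+it}g(t)\,dt .
$$
By Cauchy's theorem, $c$ may be taken as large as we please, so $f$ and all its derivatives tend to $0$ as $w\to1$. Partial integration then shows that $f^*(z)=\int_0^1f(w)w^{z-1}dw$ decays faster than any power on each vertical line in $\operatorname{Re}z>0$. Euler's beta integral gives $f^*(u+v-\xi)=\Lambda(\xi)$. Hence, by Mellin inversion,
$$
f(w)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=\sigma}\Lambda(\xi)\,w^{\xi-u-v}\,d\xi\qquad(0<w<1).
$$
Take $w=m/(n+m)$ and multiply by
$$
\varrho(n)\overline{\varrho(n+m)}\,(n+m)^{-u-v}(1+m/n)^{\frac12-\alpha}.
$$
As $\hat g$ is even, the left side becomes the $n$-th term of $S_m(u,v)$. On the right side, $\Lambda(\xi)m^{\xi-u-v}$ is multiplied by the $n$-th term of $D_m(\xi)$. By (10) we may sum over $n$, which gives (7). The same estimate bounds the sum of the moduli by $O(m^{\sigma-\operatorname{Re}(u+v)})$, which proves the assertion on the sum over $m$. $\square$

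This completes the proof of the theorem.

**Concluding remark.** The applications in [2] and [16] need derivatives of the vector, and the average supplies these too. In (P) or (D), let $0\le k<\operatorname{Re}\alpha$ be an integer, and take $\beta=k+1$. Replace $\kappa$ by
$$
\frac{\Gamma(\alpha+\beta+1)\,r^{\beta-1}}{C_\beta\,\big(2\pi(1+r+it)\big)^{\alpha+\beta+1}},\qquad
C_\beta=\int_0^\infty W(r)\,r^{\beta-1}e^{-2\pi r}\,dr .
$$
Here $C_\beta\ne0$, directly in (D) and by (4) in (P). The proof of Lemma 1 applies as before, and by uniqueness it yields the same $\Phi$. The right Lie derivatives of a cusp form are bounded, and the adjoint action of $(\mathrm n[t]\mathrm a[r])^{-1}$ has norm $O(\lambda)$. So the derivatives of order at most $k$ of $\mathrm g\mapsto\psi(\mathrm g\,\mathrm n[t]\mathrm a[r])$ are $O(\lambda^k)$. This is integrable against the new kernel, by the computation in Lemma 2. Thus $\Phi$ has bounded continuous derivatives of every order less than $\operatorname{Re}\alpha$.

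Although the range of $\alpha$ is independent of $V$, the bound for $\Phi$ read off from (8) is poor for large $|\nu|$, and it does not replace the polynomial bounds of [2]. Like [15], this note does not treat the spectral decomposition or its continuation to $(u,v)=(\frac12,\frac12)$. For these see [2], [13] and [16].
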